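\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4,amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Def.}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}\newcommand{\PP}{\mathbb P}\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}\newcommand{\sE}{\mathscr E}\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}\newcommand{\sK}{\mathscr K}\newcommand{\sL}{\mathscr L}
\newcommand{\sP}{\mathscr P}\newcommand{\sS}{\mathscr S}
\newcommand{\dd}{\mathrm d}\newcommand{\ii}{\mathrm i}
\newcommand{\dbar}{\overline\partial}\newcommand{\ddb}{\ii\partial\dbar}
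\newcommand{\eps}{\varepsilon}\newcommand{\ph}{\varphi}\newcommand{\thet}{\vartheta}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

\title[Relative vanishing for generically projective morphisms]{Takegoshi's Relative Vanishing Theorem\\ for Generically Projective Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Takegoshi's relative vanishing theorem and Koll\'ar's torsion-freeness theorem for every proper holomorphic map from a complex manifold which is projective over a dense Zariski open subset of the base. Nothing is assumed about the remaining fibers, and the total space need not be bimeromorphic to a K\"ahler space. Over a curve, it suffices that uncountably many fibers are projective. In particular, the numbers $h^q(\cO)$ are constant in every degeneration of projective manifolds with smooth total space. An example shows that projectivity of the general fiber does not suffice over arbitrary bases.
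\end{abstract}

\maketitle

\section{Introduction}

The relative vanishing theorem of K.~Takegoshi \cite{Tak85} states that $R^qf_*K_X=0$ for $q>\dim X-\dim Z$ if $f:X\to Z$ is proper and surjective and the manifold $X$ is bimeromorphic to a K\"ahler space. Behind it lies the torsion-freeness of all the sheaves $R^qf_*K_X$, due to J.~Koll\'ar \cite{Kol86} in the projective case and to Takegoshi \cite{Tak95} in the K\"ahler case. M.~Sera \cite{Ser14} extended the vanishing theorem to certain Nakano semi-positive coherent sheaves. These results and their later versions (see e.\,g.\ \cite{Mat16,Fuj22}) require a K\"ahler class near \emph{every} fiber, at least after a modification. Yet their content lies at the degenerate fibers, which is where such a class may fail to exist. For instance, a family of projective surfaces can have a Hopf surface as a component of a fiber. We show that no hypothesis is needed at these fibers.

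We use the following setting. Let $f:X\to Z$ be a proper surjective holomorphic map from a connected complex manifold onto a reduced complex space, and let $K_X$ be the canonical bundle. Nakano semi-positivity always refers to a smooth Hermitian metric.

\begin{defn}
We call $f$ \emph{generically projective} if there are a nowhere dense analytic set $\Sigma\subset Z$ and a holomorphic line bundle on $X\setminus f^{-1}(\Sigma)$ which is ample on all fibers over $Z\setminus\Sigma$.
\end{defn}

The line bundle need not extend to $X$, even topologically, and no growth condition is imposed. Our first main result is the following.

\begin{mainthm}\label{thm:A}
Let $f:X\to Z$ be generically projective, and let $E$ be a Nakano semi-positive vector bundle on $X$. Then all the sheaves $R^qf_*(K_X\otimes E)$ are torsion-free. In particular,
\[R^qf_*(K_X\otimes E)=0\qquad\text{for } q>\dim X-\dim Z.\]
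If $Z$ is projective and $A$ is an ample line bundle on $Z$, then also
\[H^p\big(Z,R^qf_*(K_X\otimes E)\otimes A\big)=0\qquad\text{for } p>0,\ q\ge0.\]
\end{mainthm}

A version for coherent sheaves on singular spaces is Corollary~\ref{cor:sheaf}. Our method needs line bundles. It leaves open whether ``projective'' can be replaced by ``K\"ahler'' in the definition.

Over a curve, the polarization need not be invariant under monodromy:

\begin{mainthm}\label{thm:B}
Let $Z$ be a Riemann surface, and assume that uncountably many fibers of $f$ are projective. Then $R^qf_*(K_X\otimes E)$ and $R^qf_*E^*$ are locally free for all $q$ and all Nakano semi-positive vector bundles $E$ on $X$. In particular, $\dim H^q(X_t,\cO_{X_t})$ is the same for all fibers $X_t$, taken with their possibly non-reduced structure.
\end{mainthm}

The closest earlier work concerns submersions over a disc. For these, the local freeness of $R^2f_*\cO_X$ implies that a polarization of the very general fiber extends to $X$, so that all fibers are Moishezon. This is the deformation limit problem treated by D.~Popovici \cite{Pop13,Pop19}; see also S.~Rao and I-H.~Tsai \cite{RT19} and M.-L.~Li \cite{Li26}. Koll\'ar \cite{Kol22} studies the relation between $R^2f_*\cO_X$ and the Moishezon property of a morphism. In the presence of singular fibers, $f$ need not be Moishezon, so Theorems~\ref{thm:A} and~\ref{thm:B} cannot be reduced to the classical case by modifications.

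Let us describe the proof. In Section~\ref{sec:growth}, we work over the universal covering of a punctured polydisc and assume that the curvature of the polarization grows polynomially. By means of Fredholm determinants, we construct sections of finite order together with lower bounds. The Monge--Amp\`ere equation then yields a complete K\"ahler metric for which the relevant smooth forms on $X$ are square integrable. This allows us to use harmonic forms as I.~Enoki \cite{Eno93} and Takegoshi \cite{Tak95} do, and Poisson summation brings the result back to $X$.

It remains to find such a polarization. In Section~\ref{sec:disc}, we do this over a disc, where the obstruction is a pole whose leading coefficient is excluded by positivity. In Section~\ref{sec:higher}, we normalize the polarization by an Abel--Jacobi condition and attach a divisor to it. The growth of this divisor is controlled on curves, and therefore everywhere by a lemma of Hartogs type. Theorem~\ref{thm:A} then follows from the curvature theorem of Ch.~Mourougane and S.~Takayama \cite{MT08}.

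In Section~\ref{sec:ex}, we give two examples. The first is a degeneration with a Hopf surface. In the second, all fibers but one are isomorphic to a fixed abelian variety, and relative vanishing fails. Thus the hypothesis of Theorem~\ref{thm:A} cannot be weakened to projectivity of the general fiber.

\section{Line bundles of polynomial growth}\label{sec:growth}

In this section, we prove the local form of our theorems under a growth assumption. The letter $C$ denotes positive constants which may change from line to line.

\subsection{Monomial families}

Let $\Delta$ be the unit disc, let $0\le r\le m$, and put $s=t_1\cdots t_r$ on $\Delta^m$. A \emph{monomial family} is a proper surjective holomorphic map $f:X\to\Delta^m$ with connected fibers such that $X$ is a manifold of dimension $n=m+d$, $d\ge1$, the set $D=\{s\circ f=0\}$ is a simple normal crossing divisor, and $f$ is a submersion on $X^*=X\setminus D$. Only the germ over $0$ matters. \emph{Shrinking} means passing to a smaller polydisc and rescaling. We always assume that the data already given are defined, with their estimates, over a slightly larger polydisc.

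Let $\HH=\{\re\tau>0\}$ and $\Omega=\HH^r\times\Delta^{m-r}$. We map $\Omega$ onto $\{s\neq0\}$ by $t_j=e^{-\tau_j}$ for $j\le r$ and $t_j=\tau_j$ for $j>r$. Put $M=X\times_{\Delta^m}\Omega$, with fibers $M_\tau$. Let $\zeta:\Omega\to\Delta^m$ be a biholomorphic product of M\"obius maps, and set
\[\rho=\prod\nolimits_j(1-|\zeta_j|^2).\]
We have $1+|\tau|\le C/\rho$. Conversely, a bound $C\rho^{-C}$ becomes a bound $C(1+|\tau|)^C$ after an arbitrarily slight shrinking. A bound of the latter kind is called \emph{polynomial}.

Fix a Hermitian metric $\omega$ on $T_X(-\log D)$. If $D=\{x_1\cdots x_k=0\}$ locally, we use the \emph{logarithmic coordinates} $\log x_1,\dots,\log x_k,x_{k+1},\dots,x_n$. In these, $\omega$ is uniformly equivalent to the Euclidean metric and has bounded derivatives. The forms $\dd\tau_j$ and $\dd\zeta_j$ are bounded. Since $|\log|x_i||\le C(1+|\re\tau|)$ for $i\le k$, we have $\int_M\rho^C\omega^n<\infty$ for large $C$.

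\begin{defn}
A Hermitian holomorphic line bundle on $M$ is \emph{moderate} if its curvature form and the first derivatives of this form in logarithmic coordinates have polynomial bounds. A holomorphic section $\sigma$ has \emph{finite order} if $\log|\sigma|$ has a polynomial upper bound.
\end{defn}

The \emph{small ball} at $x\in M$ is the ball of radius $\rho(x)^C/C$ in logarithmic coordinates. We take $C$ so large that $\rho$ varies on it at most by a factor $2$, and that the moderate bundles under consideration have holomorphic frames $e$ on it with $|\log|e||\le1$ and $|\dd\log|e||\le C\rho^{-C}$.

Recall that a line bundle which is ample on one fiber of a proper submersion over a connected base is ample on all fibers outside a nowhere dense analytic subset of the base. Indeed, some power is relatively very ample near that fiber, and the locus where this fails is analytic. We also need a form of Jensen's inequality.

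\begin{lem}\label{lem:J}
Let $\rho=\prod(1-|z_j|^2)$ on $\Delta^k$, let $K\subset\Delta^k$ be compact, and let $a,p\ge1$. There is a $C$ such that every plurisubharmonic function $\ph\le\rho^{-a}$ with $\sup_K\ph\ge-1$ satisfies
\[\int_{\Delta^k}\rho^C\big(|\ph|^p+\triangle\ph\big)\,\dd V\le C.\]
\end{lem}

\begin{proof}
An automorphism and a bounded rescaling reduce to $\ph(0)\ge-1$. The sub-mean value inequality bounds the $L^1$-norm of $\ph$ on $(1-\delta)\Delta^k$ by $C\delta^{-ak}$. On any ball, the $L^1$-norm of a plurisubharmonic function controls its $L^p$-norm and the mass of its Laplacian on the half ball, up to a power of the radius. Summation over a Whitney covering gives the claim.
\end{proof}

\subsection{A-priori-estimates for sections}

\begin{thm}\label{thm:fred}
Let $L$ be moderate, and let $M_0$ be a fiber of $M\to\Omega$. After an arbitrarily slight shrinking, the following holds.
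\begin{enumerate}
\item[(a)] If $H^1(M_0,L)=0$, every holomorphic section of $L$ on $M_0$ extends to a section of finite order on $M$.
\item[(b)] Let $\sigma=(\sigma_1,\dots,\sigma_l)$ be sections of $L$ of finite order without common zero on $M_0$. Then there is a holomorphic function $R\not\equiv0$ of finite order on $\Omega$ with
\[\log|\sigma|\ge\log|R(\tau)|-C(1+|\tau|)^C\quad\text{on }M.\]
\end{enumerate}
\end{thm}

\begin{proof}
Choose $\zeta$ with $M_0=\{\zeta=0\}$. In case (a), let $\sK$ be $L$ in degree $0$, and let $\delta=0$. In case (b), we multiply the metric by $\exp(-C(1+|\tau|^2)^C)$ to achieve $|\sigma|\le1$, and let $(\sK,\delta)$ be the Koszul complex of $\sigma$, with $\sK^{-j}=\Lambda^j\CC^l\otimes L^{-j}$.

\emph{Step 1: a family of complexes.} Let $\sH$ be the graded Hilbert space of $(0,\bullet)$-forms on $M$ with values in $\sK\otimes\Lambda^\bullet\CC^m$ which are square integrable for a finite measure $\rho^C\omega^n$. Here $\CC^m$ has degree $-1$. Let $e_j$ and $\iota_j$ be exterior and interior multiplication by its basis vectors. With the usual sign rule, put
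\[\nabla_z=\dbar+\delta+\sum\nolimits_j(\zeta_j-z_j)\iota_j,\qquad z\in\Delta^m.\]
Then $\nabla_z^2=0$, and the maximal domain of $\nabla_z$ does not depend on $z$. Brackets will denote graded commutators.

The cohomology of $\nabla_0$ is the hypercohomology of $\sK|_{M_0}$. For the subcomplex of elements with compact support, this follows from the local $L^2$ Dolbeault lemma and the Koszul resolution of $\cO_{M_0}$. This subcomplex is homotopy equivalent to the whole complex. Indeed, if $\chi(\zeta)$ is a cut-off function equal to $1$ near $0$, then
\[\Big(1-\Big[\nabla_0,(1-\chi)|\zeta|^{-2}\sum\nolimits_j\bar\zeta_je_j\Big]\Big)^{m+1}\]
is a bundle map with compact support which is homotopic to the identity.

So the cohomology is finite dimensional, and $\nabla_0$ has closed range. Let $G$ be the inverse of $\nabla_0:(\ker\nabla_0)^\perp\to\operatorname{ran}\nabla_0$, extended by zero on the orthogonal complement. It is bounded. Put $j_0=1$ in case (a) and $j_0=0$ in case (b). The cohomology vanishes in degree $j_0$, so $[\nabla_0,G]=1$ in this degree.

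\emph{Step 2: for large $N$, the operator $\rho^NG$ lies in the Schatten class $S_p$, where $p=2n+1$.} If $v=Gw$, then $\|v\|+\|\nabla_0v\|\le C\|w\|$, and the formal adjoint of $\nabla_0$ annihilates $v$. By the interior G\aa rding inequality, the Sobolev $1$-norm of $v$ on the half of the small ball at $x$ is at most $C\rho(x)^{-C}\|w\|$. The Sobolev embedding $W^{1,2}\to L^2$ of a ball in $\CC^n$ lies in $S_p$. Hence $G$, followed by restriction to this half ball, has $S_p$-norm at most $C\rho(x)^{-C}$. We can cover $M$ by such half balls with centers $x_i$ satisfying $\sum\rho(x_i)^C<\infty$. The triangle inequality in $S_p$ proves the claim.

\emph{Step 3: a holomorphic homotopy.} We use weight factors as in \cite{BA82}. With $b_j=\bar\zeta_j/(1-\bar\zeta_jz_j)$, put
\[W_j(z)=1-[\nabla_z,b_je_j]=\frac{1-|\zeta_j|^2}{1-\bar\zeta_jz_j}-\dbar b_j\wedge e_j,\qquad W(z)=\prod\nolimits_jW_j(z)^{N+1}.\]
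Since $e_j^2=0$, the operator $W(z)\rho^{-N}$ is bounded. Moreover, $W$ commutes with $\nabla_z$, and $1-W=[\nabla_z,Q_0]$ for a polynomial $Q_0$ in the $W_j$ and $b_je_j$. All these operators are holomorphic in $z$, with norms at most $C\rho(z)^{-C}$. With $Q=Q_0+WG$, we get in degree $j_0$
\[[\nabla_z,Q(z)]=1-T(z),\qquad T(z)=W(z)\sum\nolimits_jz_j[\iota_j,G].\]
By Step 2, $T$ is holomorphic with values in $S_p$, and $\|T(z)\|_p\le C\rho(z)^{-C}$. Also $T(0)=0$. Let $R(z)=\det_p(1-T(z))$ be the regularized determinant, and let $S=Q\,R\,(1-T)^{-1}$. Both are holomorphic on $\Delta^m$, and $R(0)=1$. Carleman's inequality \cite[Sect.~XI.9]{DS63} bounds $|R|$ and $\|R(1-T)^{-1}\|$ by $\exp(C(1+\|T\|_p)^p)$. Thus
\begin{equation}\label{eq:RS}|R(z)|+\|S(z)\|\le\exp\big(C\rho(z)^{-C}\big).\end{equation}
If $R(z)\ne0$, then $1-T(z)$ maps $\ker\nabla_z$ injectively into itself, hence bijectively by compactness of $T(z)$. Therefore
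\begin{equation}\label{eq:hom}\nabla_zS(z)w=R(z)w\qquad\text{if } w\in\sH^{j_0},\ \nabla_zw=0,\ R(z)\neq0.\end{equation}

\emph{Step 4: pointwise estimates.} We argue as in \cite{Hor67}. Let $v\in\sH$ be such that $\nabla_zv$ has form degree $0$. The component of $v$ of highest form degree is then $\dbar$-closed. If this degree is positive, we subtract from $v$, on the small ball at $x$, the $\nabla_z$-image of the minimal $\dbar$-primitive of this component. Repeating this, we arrive at a holomorphic element $\tilde v$ of form degree $0$ such that $v-\tilde v$ is $\nabla_z$-exact on the ball. It depends linearly on $v$ and polynomially on $z$. H\"ormander's estimate gives $|\tilde v(x)|\le C\rho(x)^{-C}\|v\|$.

In case (b), take $z=\zeta(x)$ and $v=S(z)1$, where we may assume $R(z)\neq0$. By \eqref{eq:hom}, the components $a_i,a_j'$ of $\tilde v$ satisfy $\sum a_i\sigma_i+\sum a_j'(\zeta_j-z_j)=R(z)$. Evaluation at $x$ and \eqref{eq:RS} give the assertion.

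In case (a), represent the given section by $a\in\sH^0$ with $\nabla_0a=0$. Put $v(z)=R(z)a-S(z)\nabla_za$. Then $v(0)=a$, and $\nabla_zv(z)=0$ for all $z$ by \eqref{eq:hom} and continuity. The class of $v(z)$ is a holomorphic section of $L$ on the fiber $\{\zeta=z\}$. These sections fit together to a section on $M$, which is locally $x\mapsto\widetilde{v(z)}(x)|_{z=\zeta(x)}$. It is holomorphic, and it has finite order by \eqref{eq:RS}.
\end{proof}

\subsection{Complete K\"ahler metrics}

Let $L$ be moderate and ample on a fiber $M_0$. Passing to a power, we assume that $L|_{M_0}$ is very ample and $H^1(M_0,L)=0$. Extend a general basis of $H^0(M_0,L)$ to sections $\sigma_0,\dots,\sigma_N$ of finite order. For each set $I$ of $d+1$ indices, the tuple $\sigma_I$ has no zero on $M_0$. The Jacobians
\[J_I=\dd\tau_1\wedge\dots\wedge\dd\tau_m\wedge\sum\nolimits_k(-1)^k\sigma_{i_k}\,\dd\sigma_{i_0}\wedge\dots\widehat{\dd\sigma_{i_k}}\dots\wedge\dd\sigma_{i_d}\]
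are sections of finite order of the moderate bundle $K_M\otimes L^{d+1}$, without common zero on $M_0$. Apply Theorem~\ref{thm:fred}\,(b) to each $\sigma_I$ and to $(J_I)_I$, and let $R$ be the product of the resulting functions. Put $B=\Omega\setminus\{R=0\}$, and let $M'$ be its preimage in $M$. For large $a$, the function
\[\Lambda=a\rho^{-a}-\log|R|^2\ \ge\ 2\rho^{-a}\]
is an exhaustion function of $B$, and
\begin{equation}\label{eq:low}\big|\log|\sigma_I|\big|\le C\Lambda,\qquad\max\nolimits_I\log|J_I|\ge-C\Lambda.\end{equation}
For every $p$, there is a $C$ with
\begin{equation}\label{eq:mom}\int_\Omega\Lambda^p\rho^C\dd V<\infty,\qquad\int_M\Lambda^p\rho^C\omega^n<\infty.\end{equation}
The first bound follows from Lemma~\ref{lem:J}. For the second, cover $X$ by finitely many coordinate polydiscs $U$. The universal covering of $2U\setminus D$ is a polydisc. On it, consider the functions $\log|R(\tau+2\pi\ii\nu)|$, $\nu\in\ZZ^r$. They have upper bounds which are polynomial in $\nu$ and in the logarithmic coordinates. Their suprema on a fixed ball are at least $-C(1+|\nu|)^C$, by the first bound and because $\tau$ is an open map. Now divide by $C(1+|\nu|)^C$, apply Lemma~\ref{lem:J}, and sum over $\nu$.

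Put $\lambda=\log\Lambda$. Since $0\le\Lambda^{-1}\ddb\Lambda\le-C\,\ddb\log\rho$ on $B$, the function $\psi_0=-\lambda-C\log\rho$ satisfies, for large $C$,
\begin{equation}\label{eq:beta}\beta:=\ddb\psi_0\ge\ii\partial\lambda\wedge\dbar\lambda-\ddb\log\rho>0,\qquad-\ddb\lambda\ge-C\beta.\end{equation}

\begin{thm}\label{thm:metric}
There is a $p>0$ with the following property. For every $p_1\ge p$, there are a $p_2$ and a complete K\"ahler form $\Theta$ on $M'$ such that
\[\int_{M'}\Lambda^{-p}(\Theta+\omega)^n<\infty,\qquad\Theta^n\ge\Lambda^{p+p_1}\rho^{p_2}\omega^n,\]
and such that the class of $\Theta$ on the fibers is a constant multiple of $c_1(L)$.
\end{thm}

\begin{proof}
Let $\PP=(\PP^1)^m\times\PP^d$, with the sum $\omega_\PP$ of the Fubini--Study forms. The maps $F_I=(\tau,[\sigma_I]):M'\to\PP$ are holomorphic. By \eqref{eq:low} and \eqref{eq:beta}, the form $\Theta_0=\beta+\sum_IF_I^*\omega_\PP$ is a complete K\"ahler form.

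Consider any positive form $\Theta=C\Theta_0+\ddb\phi$ with $\phi$ smooth and bounded. The set $\{\Lambda<T\}$ is covered by $CT^C$ balls of radius $T^{-C}/C$ which lie in small balls. On each of them, $\Theta$ has a potential which is at most $CT^C$ and hence extends plurisubharmonically across $\{R=0\}$. This potential is at least $-CT$ on $\{\Lambda<T\}$. We truncate it from below and apply the Chern--Levine--Nirenberg inequality. This gives $\int_{\Lambda<T}(\Theta+\omega)^n=O(T^{p-1})$ with an exponent $p$ independent of $\Theta$. So the first condition holds for all such $\Theta$.

By \eqref{eq:mom}, there is a $p_2$ such that $\mu=\Lambda^{p+p_1+n}\rho^{p_2}\omega^n$ satisfies $\int\Lambda^{n+1}\mu<\infty$. The compact sets
\[M_{I,j}=\big\{2^j\le\Lambda\le2^{j+1},\ |J_I|=\max\nolimits_{I'}|J_{I'}|\big\},\qquad j\ge1,\]
cover $M'$. On $M_{I,j}$, we have $\mu\le e^{C2^j}F_I^*\omega_\PP^n$ by \eqref{eq:low}. Take the maximum of $\mu/F_I^*\omega_\PP^n$ over the fibers of $F_I|_{M_{I,j}}$, extend it by zero, and approximate this upper semicontinuous function from above. We get a smooth function $\nu>0$ on $\PP$ with
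\[F_I^*(\nu\,\omega_\PP^n)\ge\mu\ \text{ on }M_{I,j},\qquad\nu\le e^{C2^j},\qquad\int\nu\,\omega_\PP^n\le C2^{-(n+1)j}.\]
Hence $\int\nu\log^{n+1}(e+\nu)\,\omega_\PP^n$ is bounded independently of $j$. Such a bound gives a uniform estimate for the Monge--Amp\`ere equation on $\PP$ (S.~Ko{\l}odziej \cite[Sect.~2]{Kolo98}). Adding a bounded constant to $\nu$ and using Yau's theorem \cite{Yau78}, we find smooth functions $\phi_{I,j}$ on $\PP$ with
\[C\omega_\PP+\ddb\phi_{I,j}>0,\qquad(C\omega_\PP+\ddb\phi_{I,j})^n\ge\nu\,\omega_\PP^n,\qquad0\le\phi_{I,j}\le C,\]
where $C$ does not depend on $j$.

Let $\tilde\phi_{I,j}$ be a regularized maximum of $\phi_{I,j}\circ F_I$ and $C'((j-1)\log2-\lambda)$. For large $C'$, it equals the first function on $\{\Lambda\ge2^j\}$ and the second on $\{\Lambda\le2^{j-2}\}$. We have $0\le\tilde\phi_{I,j}\le Cj$ and $C\Theta_0+\ddb\tilde\phi_{I,j}\ge0$. So the series $\sum2^{-j}\tilde\phi_{I,j}$ is bounded. It is smooth, because locally its tail is an affine function of $\lambda$. The form
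\[\Theta=\Theta_0+\sum\nolimits_{I,j}2^{-j}\big(C\Theta_0+\ddb\tilde\phi_{I,j}\big)\]
satisfies $\Theta^n\ge2^{-jn}\mu\ge\Lambda^{-n}\mu$ on $M_{I,j}$, as required.
\end{proof}

\subsection{Higher direct images}

We recall results of Takegoshi \cite{Tak95} and Mourougane--Takayama; see \cite[Thm.~1.1, Sect.~3 and Sect.~4.1]{MT08}.

\begin{thm}[Takegoshi, Mourougane--Takayama]\label{thm:MT}
Let $g:Y\to S$ be a proper submersion with connected fibers, $n=\dim Y$. Let $\kappa$ be a closed real $(1,1)$-form on $Y$ which is positive on the fibers, and let $E$ be Nakano semi-positive. Then $V=R^qg_*(K_{Y/S}\otimes E)$ is locally free and commutes with base change. Every section $u$ of $K_S\otimes V$ is represented by $\kappa^q\wedge\alpha$, where $\alpha$ is a holomorphic $E$-valued $(n-q)$-form which is divisible by the local generators of $g^*K_S$ and closed for the Chern connection. The formula
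\[|u|_h^2=g_*\big(\ii^{(n-q)^2}\{\alpha,\alpha\}_E\wedge\kappa^q\big)\]
defines a Nakano semi-positive metric $h$ on $V$, the Hodge metric.
\end{thm}

Here $|u|_h^2$ is a volume form on $S$. On a fiber, the form induced by $\kappa^q\wedge\alpha$ is harmonic, whichever K\"ahler form $\kappa$ we use. Its cohomology class and its norm depend only on the class of $\kappa$, because $\{\alpha,\alpha\}_E$ induces a closed form. Thus $h$ is, up to a constant, the minimal $L^2$-norm on the fibers, and proportional K\"ahler classes give proportional Hodge metrics.

\begin{thm}\label{thm:local}
Let $f$ be a monomial family, let $E$ be Nakano semi-positive on $X$, and let $\sF=R^qf_*(K_X\otimes E)$. Assume that there is a moderate line bundle $L$ which is ample on some fiber.
\begin{enumerate}
\item[(a)] A germ in $\sF_0$ which vanishes on $\{s\ne0\}$ is zero.
\item[(b)] Assume that $L$ comes from $X^*$ and is ample on all fibers, and let $h$ be its Hodge metric. A section $u$ of $\sF$ over $\{s\ne0\}$ extends across $0$ if and only if $|u|_h^2|s|^{-\eps}$ is integrable near $0$ for some $\eps>0$.
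\end{enumerate}
\end{thm}

\begin{proof}
Let $\Theta$ be as in Theorem~\ref{thm:metric}. Diagonalizing $\Theta$ with respect to $\omega$, we see that
\begin{equation}\label{eq:point}
|v|_\Theta^2\Theta^n\le C|v|_\omega^2\frac{\omega^n}{\Theta^n}(\Theta+\omega)^n,\qquad|w|_\Theta^2\Theta^n\le C|w|_\omega^2(\Theta+\omega)^n
\end{equation}
for forms $v$ of type $(n,\bullet)$ and $w$ of type $(0,\bullet)$. On $\Omega$, we write $s^{-\eps}=\exp(\eps(\tau_1+\dots+\tau_r))$. There is an $\eps_0\in(0,1)$ such that $s^{-\eps_0}u$ is $\omega$-bounded for every smooth $E$-valued $(n,q)$-form $u$ on $X$. If $\dbar u=0$, we obtain
\begin{equation}\label{eq:L2}
\int_{M'}|s^{-\eps_0}u|_\Theta^2\Lambda^{p_1}\rho^{p_2}\Theta^n<\infty,\quad\text{hence}\quad\int_B|u|_h^2|s|^{-2\eps_0}\Lambda^{p_1}\rho^{p_2}<\infty.
\end{equation}
The second bound does not involve $\Theta$, and it holds for every $p_1$ with a suitable $p_2$. It proves the ``only if'' part of (b).

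From now on, $\Theta$ is the metric for $p_1=p$. For large $p_3\ge p_2$, the function $\psi=-p\lambda-p_3\log\rho$ is strictly plurisubharmonic on $B$. Let $g=\prod_{j\le r}(1+\tau_j)^{-k}$ with an integer $k\ge p_3+2$. By \eqref{eq:point}, we have $gw\in L^2(\Theta,e^{\psi})$ for every smooth $E^*$-valued $(0,\bullet)$-form $w$ with compact support in $X$. For $0<\eps<1$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\Phi_\eps:=\sum_{\nu\in\ZZ^r}(s^{-\eps}g)(\tau+2\pi\ii\nu)=\prod_{j\le r}\ \sum_{l\ge0}\frac{(l+\eps)^{k-1}e^{-l-\eps}}{(k-1)!}\,t_j^l.
\end{equation}
This function is holomorphic on $\Delta^m$, and $\Phi_\eps(0)\ne0$.

(a) We may assume $q\ge1$. After shrinking, the germ is represented by a smooth form $u$ which is $\dbar$-exact on $X^*$. So $v=s^{-\eps_0}u$ lies in $L^2(\Theta,e^{-\psi})$, and $v=\dbar v'$ with $v'$ smooth on $M'$, though perhaps not square integrable. Let $\gamma$ be a harmonic $(n,q)$-form in $L^2(\Theta,e^{-\psi})$. Since $\Theta$ is complete, the Bochner--Kodaira--Nakano inequality shows that $\langle[\ddb\psi,\Lambda_\Theta]\gamma,\gamma\rangle=0$, where $\Lambda_\Theta$ is the adjoint of $\Theta\wedge\cdot$. This means $(\dd\bar\tau_j\wedge\cdot)^*\gamma=0$ for all $j$. For every cut-off function $\chi$ with compact support in $B$, we get
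\[(\chi v,\gamma)=(\dbar(\chi v'),\gamma)-(\dbar\chi\wedge v',\gamma)=0.\]
So $v$ is orthogonal to the harmonic forms. By completeness, it is an $L^2$-limit of forms $\dbar v_i$ with $v_i$ compactly supported in $M'$. For every $\dbar$-closed $w$ as above, of type $(0,n-q)$, it follows that
\[\int_X\Phi_{\eps_0}u\wedge w=\int_{M'}v\wedge gw=0.\]
As $X$ is holomorphically convex, $H^q(X,K_X\otimes E)$ is Hausdorff. By Serre duality, $\Phi_{\eps_0}u$ is exact, and the germ is zero.

(b) Assume that $|u|_h^2|s|^{-\eps}$ is integrable, where $0<\eps<1$. We first show that $u$ is meromorphic. Let $w$ be a smooth $\dbar$-closed $E^*$-valued $(0,d-q)$-form on $X$. Write $f_*(u\wedge w)=c_w\,\dd\tau_1\wedge\dots\wedge\dd\tau_m$, with $c_w$ holomorphic on $\{s\ne0\}$. By the Cauchy--Schwarz inequality on the fibers,
\[|c_w|^2\le C\,\frac{|u|_h^2}{\dd V}\cdot\Big(\Lambda^{-p}\int_{M_\tau}(\Theta+\omega)^d\Big)\cdot\Lambda^p.\]
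The integrals of the three factors over balls of fixed radius in $\Omega$ grow polynomially, by the assumption, Theorem~\ref{thm:metric} and \eqref{eq:mom}. Hence so do those of $|c_w|^{2/3}$. Thus $c_w$ grows at most like a power of $|\log|s||$, and it extends holomorphically. By Serre duality and base change, finitely many $w$ define a map $\sF\to\cO^N$ which embeds $\sF$ as a subbundle over $\{s\ne0\}$. The image of $u$ extends, and its class in the cokernel is supported in $\{s=0\}$. By the Nullstellensatz, $s^{N'}u$ extends to a section of $\sF$ for some $N'$, after shrinking.

Now \eqref{eq:L2} gives $\int_B|u|_h^2|s|^{2N'}\Lambda^{p_1}\rho^{p_2}<\infty$ for arbitrarily large $p_1$. By assumption, also $\int_B|u|_h^2|s|^{-\eps}\rho^2<\infty$. Choose $\theta>0$ with $2N'\theta-(1-\theta)\eps\le-\eps/2$, and take $p_1=p/\theta$. H\"older's inequality yields
\[\int_B|u|_h^2|s|^{-\eps/2}e^{-\psi}<\infty\qquad\text{for large }p_3.\]
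Let $\Theta^q\wedge\alpha$ be the representative of $u$ on $M'$ from Theorem~\ref{thm:MT}. The last bound says that $v=s^{-\eps/4}\,\Theta^q\wedge\alpha$ lies in $L^2(\Theta,e^{-\psi})$. Hence $w\mapsto\int_{M'}v\wedge gw$ is a current on $X$. It is $\dbar$-closed by Stokes' theorem on the complete manifold $M'$, so it defines a section $\tilde u$ of $\sF$. By Fubini's theorem and \eqref{eq:poisson}, the sections $\tilde u$ and $\Phi_{\eps/4}u$ have the same image in $\cO^N$ almost everywhere. So $\tilde u/\Phi_{\eps/4}$ extends $u$ across $0$.
\end{proof}

\section{Degenerations over a disc}\label{sec:disc}

Until the proof of Theorem~\ref{thm:B}, let $f$ be \emph{semistable}, i.\,e., a monomial family with $m=r=1$ and reduced central fiber $X_0=\sum D_a$. Fix a Hermitian metric $\omega_X$ on $X$. Let $y_a=-\log\|s_a\|^2$, where $s_a$ is the canonical section of $\cO(D_a)$ with a smooth metric. The form $\theta_a=\ddb y_a$ extends smoothly to $X$ and represents $2\pi c_1(D_a)$. We call a real $(1,1)$-form \emph{pseudoeffective} if it becomes a positive current after adding $\ddb$ of an integrable function.

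\subsection{Limits of positive classes}

\begin{lem}\label{lem:limit}
Let $\gamma$ be a smooth real $(1,1)$-form on $X$. Assume that, for each of the two signs, there are $t_k\to0$, $t_k\neq0$, numbers $\eps_k\to0$ and smooth functions $\ph_k$ with
\[\pm\gamma+\eps_k\omega_X+\ddb\ph_k\ge0\quad\text{on }X_{t_k}.\]
Then there are $\lambda_b\in\RR$ such that $\gamma-\sum\lambda_b\theta_b$ is $\ddb$-exact on every $D_a$.
\end{lem}

\begin{proof}
We start with a version of Zariski's lemma:
\begin{equation}\label{eq:zar}
\text{if $-\textstyle\sum\lambda_b\theta_b$ is pseudoeffective on every $D_a$, then all $\lambda_b$ are equal.}
\end{equation}
Indeed, $\sum\theta_b$ is $\ddb$-exact, so we may assume $\min\lambda_b=0$. If some $\lambda_b$ is positive, then by connectedness some $D_a$ with $\lambda_a=0$ meets a $D_b$ with $\lambda_b>0$. On this $D_a$, we get a non-zero positive $\ddb$-exact current, which is impossible.

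There are compact sets $K_a\subset X\setminus\bigcup_{b\ne a}D_b$, whose interiors meet $D_a$, such that for small $t\neq0$
\begin{equation}\label{eq:max}
\sup_{X_t}\psi\le\max_a\sup_{K_a\cap X_t}\psi+C\qquad\text{whenever }\omega_X+\ddb\psi\ge0\text{ on }X_t.
\end{equation}
To see this, take a closed coordinate polydisc with $t=c\,x_1\cdots x_l$. The supremum of the plurisubharmonic function $\psi+C|x|^2$ for fixed $|x_1|,\dots,|x_l|$ is a convex function of $(\log|x_i|)_{i\le l}$, and these vectors form a simplex. The maximum is attained at a vertex, where all but one of $|x_1|,\dots,|x_l|$ equal $1$.

Take the plus sign. Let $m_{a,k}=\sup_{K_a\cap X_{t_k}}\ph_k$, and normalize $\ph_k$ by $\max_am_{a,k}=0$. Put
\[\lambda_{a,k}=\frac{m_{a,k}}{\log|t_k|^2}\ge0,\qquad A_k=1+\max_a\lambda_{a,k},\qquad\psi_k=\frac1{A_k}\Big(\ph_k+\sum\nolimits_b\lambda_{b,k}y_b\Big).\]
On $K_a\cap X_{t_k}$, we have $y_a=-\log|t_k|^2+O(1)$, and the other $y_b$ are bounded. So the supremum of $\psi_k$ on this set is bounded from above and below. Also $\ddb\psi_k\ge-C\omega_X$, so $\psi_k\le C$ by \eqref{eq:max}. Near the connected manifold $D_a\setminus\bigcup_{b\ne a}D_b$, the map $f$ is a submersion. By compactness of plurisubharmonic functions, a subsequence of $\psi_k$ converges there in $L^1_{\rm loc}$, in local product coordinates. The limit is bounded above, and therefore extends to a quasi-plurisubharmonic function on $D_a$. Hence a subsequential limit of $A_k^{-1}(\gamma-\sum\lambda_{b,k}\theta_b)$ is pseudoeffective on every $D_a$.

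If $A_k\to\infty$, this contradicts \eqref{eq:zar}, since the limits of $\lambda_{b,k}/A_k$ have minimum $0$ and maximum $1$. So some $\gamma-\sum\lambda_b\theta_b$ is pseudoeffective on every $D_a$. The same holds for some $-\gamma-\sum\lambda_b'\theta_b$. By \eqref{eq:zar}, the sum of the two corresponding positive currents on $D_a$ is $\ddb$-exact. Hence both vanish.
\end{proof}

Let $\sP$ be the sheaf of real parts of holomorphic functions. On each of $X$, $X_0$ and $D_a$, we have the exact sequence
\begin{equation}\label{eq:P}0\to\ii\RR\to\cO\xrightarrow{\ \re\ }\sP\to0.\end{equation}
On a manifold, $H^1(\sP)$ is the space of closed real $(1,1)$-forms modulo $\ddb$-exact ones.

\begin{lem}\label{lem:ext}
Let $\beta\in H^1(X_0,\cO)$ and $\theta\in H^1(X,\sP)$. If $\re\beta$ and $\theta$ agree on every $D_a$, then $\beta$ extends to a neighborhood of $X_0$.
\end{lem}

\begin{proof}
Represent $\re\beta-\theta$ on $X_0$ by a cocycle $p_{ij}$ for a covering by small coordinate polydiscs $U_i$ with centers $x_i$. On $D_a$, write $p_{ij}=p_j^a-p_i^a$. The differences $p_i^a-p_i^b$ define a pluriharmonic function on the compact manifold $D_a\cap D_b$, so they are locally constant. Hence the holomorphic functions on $D_a\cap U_i$ which vanish at $x_i$ and have real part $p_i^a-p_i^a(x_i)$ agree on the intersections. They glue to a holomorphic function on $X_0\cap U_i$. If $p_i$ is its real part, then $p_{ij}-p_j+p_i$ is locally constant. Thus $\theta|_{X_0}=\re(\beta-c)$ with $c\in H^1(X_0,\RR)$.

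We now replace $X$ by its germ along $X_0$, so that $H^\bullet(X,\RR)=H^\bullet(X_0,\RR)$. The image of $\theta$ in $H^2(X,\ii\RR)$ vanishes, because it vanishes on $X_0$. By \eqref{eq:P}, $\theta=\re v$ with $v\in H^1(X,\cO)$. Again by \eqref{eq:P}, the class $\beta-c-v|_{X_0}$ comes from $H^1(X_0,\ii\RR)$. Classes with constant coefficients extend, and so does $\beta$.
\end{proof}

\subsection{Moderate polarizations}

Let $\sE$ be the algebra of forms on $X^*$ which, locally on $X$, are polynomials in $\log|x_i|$, $\dd x_i/x_i$ and $\dd\bar x_i/\bar x_i$ with smooth forms as coefficients. Here the $x_i$ are local equations of the $D_a$. By J.\,I.~Burgos \cite[Sect.~2]{Bur94}, $(\sE,\dd)$ computes $H^\bullet(X^*,\CC)$ and $(\sE^{0,\bullet},\dbar)$ computes $H^\bullet(X,\cO)$. The algebra $\sE[\tau]$ of forms on $M$ is stable under conjugation, since $\tau+\bar\tau=-\log|t|^2$. Its elements and all their derivatives in logarithmic coordinates have polynomial bounds.

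The inclusion of $\sE[\tau]$ into the de Rham complex of $M$ is a quasi-isomorphism. Indeed, let $T$ generate the deck group. On both complexes $T-1$ is surjective, and the kernels are quasi-isomorphic. So $T-1$ is bijective on the cohomology of the mapping cone. It is also locally nilpotent there, because the monodromy of a semistable family is unipotent. Hence the cone is acyclic. The unipotence does not require a K\"ahler hypothesis; see \cite[Sect.~2]{Ste76}.

For a $\dbar$-closed $(0,1)$-form $b$, let $P_b$ be the trivial Hermitian line bundle with the connection $\dd-2\pi\ii(b+\bar b)$. It is holomorphic, with Chern form $\dd(b+\bar b)$, and its isomorphism class depends only on the Dolbeault class of $b$.

\begin{thm}\label{thm:disc}
Let $f$ be semistable, and let $L$ be a line bundle on $M$ with Chern form $\thet$ which is ample on some fiber. After shrinking, there is a $\dbar$-closed $(0,1)$-form $b$ on $M$ such that $\thet+\dd(b+\bar b)\in\sE[\tau]$. In particular, $L\otimes P_b$ is moderate.
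\end{thm}

\begin{proof}
Choose a real $1$-form $\alpha$ with $\Gamma=\thet+\dd\alpha\in\sE[\tau]$. Write $\dbar\alpha^{0,1}=\Gamma^{0,2}=\sum\tau^j\Gamma_j$ with $\Gamma_j\in\sE^{0,2}$. Taking differences under $T$, we see by descending induction that each $\Gamma_j$ is $\dbar$-exact on $M$. So its class $\xi_j\in(R^2f_*\cO)_0$ is torsion. It suffices to prove that all $\xi_j$ vanish. Then $\Gamma^{0,2}=\dbar a$ with $a\in\sE[\tau]$, and we can take $b=\alpha^{0,1}-a$.

Let $N_j\ge0$ be minimal with $t^{N_j}\xi_j=0$. Suppose that $N=\max N_j\ge1$, and let $J$ be the largest index with $N_J=N$. After shrinking,
\[\Gamma_j=\Gamma_j'+\dbar a_j,\qquad t^{N_j}\Gamma_j'=\dbar b_j,\]
where $a_j\in\sE^{0,1}$, and $\Gamma_j'$ and $b_j$ are smooth on $X$. With $a=\sum\tau^j(a_j+t^{-N_j}b_j)$, the form $\thet'=\Gamma-\dd(a+\bar a)$ is a closed real $(1,1)$-form in the class $c_1(L)$. By the $\partial\dbar$-lemma, $\thet'|_{M_\tau}$ is $\ddb$-cohomologous to a positive form for all $\tau$ outside a discrete set.

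Put $\gamma=-2\re\partial b_J$. Let $\re\tau\to\infty$, while $\im\tau$ tends to $0$ or to $\pi/N$. On $M_\tau=X_t$, we have
\[|t|^N|\tau|^{-J}\thet'\le\pm\gamma+o(1)\,\omega_X+C|t||\tau|^C\omega,\]
with the plus sign in the first case and the minus sign in the second. Moreover, $\omega\le C|\tau|\,\omega_X+C\,\ddb\sum y_a^2$. So the last term is at most $o(1)\,\omega_X$, up to an $\ddb$-exact form. Hence Lemma~\ref{lem:limit} applies to $\gamma$.

On a Stein covering of $X$, solve $\Gamma_J'=\dbar c_i$, $\ b_J-t^Nc_i=\dbar g_i$ and $c_i-c_j=\dbar c_{ij}$. The holomorphic functions $g_j-g_i-t^Nc_{ij}$ define a class $\beta\in H^1(X_0,\cO)$. On each $D_a$, it is represented by $\pm b_J$, so that $\re(2\ii\beta)$ is represented by $\pm\gamma$. By Lemmas~\ref{lem:limit} and~\ref{lem:ext}, $\beta$ extends to a neighborhood of $X_0$. But the connecting map of $0\to\cO\xrightarrow{t}\cO\to\cO_{X_0}\to0$ sends $\beta$ to $\pm t^{N-1}\xi_J\ne0$. This is a contradiction.
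\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Replacing $X$ by $X\times\PP^1$ and using Stein factorization, we may assume that the fibers are connected and of dimension $d\ge1$. Remove a non-empty discrete set from $Z$, so that over the rest $f$ is a submersion and $R^2f_*\cO$ is locally free and commutes with base change. Let $Y\to S$ be the induced family over the universal covering of the rest, which is Stein and contractible.

The group $H^2(Y,\ZZ)$ is countable, so one of its elements is an ample class on uncountably many fibers. Its image in $H^2(Y,\cO)$ is a section of a vector bundle on $S$ with uncountably many zeros, hence zero. Thus $Y$ carries a line bundle which is ample on all fibers outside a discrete set.

Fix a point of $Z$ and a small disc around it. By semistable reduction \cite{KKMS73}, a ramified base change and a modification of the central fiber give a semistable family. The sheaf $R^qf_*(K_X\otimes E)$ is a direct summand of the corresponding direct image for the new family, as one sees by pulling back forms and pushing forward currents. By Theorem~\ref{thm:disc} and Theorem~\ref{thm:local}\,(a), the latter has no torsion at the origin. So all $R^qf_*(K_X\otimes E)$ are locally free.

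Consequently, the numbers $\dim H^q(X_t,K_X\otimes E)$ are constant. By Serre duality on the Gorenstein spaces $X_t$, so are the numbers $\dim H^q(X_t,E^*)$. Grauert's theorem shows that the sheaves $R^qf_*E^*$ are locally free.\qed

\section{Bases of arbitrary dimension}\label{sec:higher}

The twist in Theorem~\ref{thm:disc} is not unique. To use the theorem on many discs simultaneously, we first single out one twist.

\subsection{Centered line bundles}

Let $f$ be a monomial family, and let $\Xi$ be a smooth closed real $(d,d)$-form on $X$. A line bundle on $M$ which is ample on all fibers is \emph{centered} if it has a Chern form $\thet$ for which there is a real form $\Upsilon$ with
\[\dd\Upsilon=\thet^d-\Xi,\qquad\int_{M_\tau}\Upsilon\wedge\alpha=0\quad\text{for all $\tau$ and all }\alpha\in H^0(M_\tau,\Omega^1_{M_\tau}).\]
This property is preserved by base change.

Suppose only that $\dd\Upsilon=\thet^d-\Xi$. For a $\dbar$-closed $(0,1)$-form $b$, put
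\[\thet_b=\thet+\dd(b+\bar b),\qquad\Upsilon_b=\Upsilon+(b+\bar b)\wedge\sum\nolimits_{j=0}^{d-1}\thet^j\wedge\thet_b^{d-1-j}.\]
Then $\dd\Upsilon_b=\thet_b^d-\Xi$. Since $\thet$ and $\thet_b$ have the same Dolbeault class on the fibers,
\begin{equation}\label{eq:twist}
\int_{M_\tau}\Upsilon_b\wedge\alpha=\int_{M_\tau}\Upsilon\wedge\alpha+\langle b,\alpha\rangle,\qquad\langle b,\alpha\rangle:=d\int_{M_\tau}b\wedge\thet^{d-1}\wedge\alpha.
\end{equation}
By the Hard Lefschetz theorem, the same formula defines a perfect pairing on $H^1(M_\tau,\QQ)$, and a perfect pairing between $H^{0,1}(M_\tau)$ and $H^{1,0}(M_\tau)$.

\begin{lem}\label{lem:center}
Let $L$ be a line bundle on $X^*$ which is ample on all fibers. Assume that the class of $\Xi$ is rational and that $\Xi$ and $c_1(L)^d$ have the same fiber integral. Then some $L'=L\otimes P_b$ on $M$ is centered and has a power which is isomorphic to all its deck translates.
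\end{lem}

\begin{proof}
Let $\thet$ be a Chern form of $L$ on $X^*$. Since $M$ is homotopy equivalent to a fiber, $\thet^d-\Xi=\dd\Upsilon$ on $M$. The classes of $T^*\Upsilon-\Upsilon$, for $T$ in the deck group $\ZZ^r$, form a cocycle with values in $H^{2d-1}(M,\RR)$. It represents the component of the rational class $[\thet^d-\Xi]$ in the Leray spectral sequence. So we can add a closed form to $\Upsilon$ to make the cocycle rational.

Let $\alpha$ be a holomorphic family of holomorphic $1$-forms on the fibers. Then $\alpha\wedge\dd\tau_1\wedge\dots\wedge\dd\tau_m$ is closed, and its product with $\dd\Upsilon$ vanishes for reasons of type. Hence $\int_{M_\tau}\Upsilon\wedge\alpha$ is holomorphic in $\tau$. As $\Omega$ is Stein, there is a class $b\in H^1(M,\cO)$ with $\langle b,\alpha\rangle=-\int_{M_\tau}\Upsilon\wedge\alpha$ for all $\alpha$. By \eqref{eq:twist}, $L\otimes P_b$ is centered. By the Hard Lefschetz theorem, each $T^*b-b$ is the $(0,1)$-part of a class in $H^1(M,\QQ)$. So the bundles $P_{T^*b-b}$ are torsion, which proves the last assertion.
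\end{proof}

\begin{lem}\label{lem:centermod}
If $f$ is semistable, every centered line bundle $L'$ on $M$ has a moderate metric, after shrinking.
\end{lem}

\begin{proof}
Let $\thet$ and $\Upsilon$ be as in the definition, and take $b$ from Theorem~\ref{thm:disc}. Then $\dd\Upsilon_b\in\sE[\tau]$, so $\Upsilon_b$ lies in $\sE[\tau]$ up to an exact form. Let $\alpha_1,\dots,\alpha_g$ be a frame of $f_*\Omega^1_{X/\Delta}(\log X_0)$. The $\omega$-volumes of the fibers have a polynomial bound. By \eqref{eq:twist}, so do the holomorphic functions $\langle b,\alpha_i\rangle$.

By J.~Steenbrink \cite[(2.18), (2.20)]{Ste76}, the sheaf $\RR^1f_*\Omega^\bullet_{X/\Delta}(\log X_0)$ is locally free, and its Gauss--Manin connection has a logarithmic pole with nilpotent residue. Again, this needs only properness. Thus the transition matrix between a frame of this sheaf and a flat frame has a polynomial bound, and so has its inverse. The $\alpha_i$ generate the kernel of the map from this sheaf to $R^1f_*\cO$. The target is torsion-free, since $H^0(X_0,\cO)=\CC$. So the $\alpha_i$ are part of a frame.

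Let $\Gamma_k\in\sE[\tau]$ represent a basis of $H^1(M,\CC)$. By the above, there are holomorphic functions $c_k(\tau)$ with polynomial bounds such that $\langle\sum c_k\Gamma_k,\alpha_i\rangle=\langle b,\alpha_i\rangle$ for all $i$. Then $b'=\sum c_k\Gamma_k^{0,1}$ has the same Dolbeault class as $b$ on every fiber, hence on $M$. Both $L'\otimes P_b$ and $P_{-b'}$ are moderate, and their product is isomorphic to $L'$.
\end{proof}

\subsection{A lemma of Hartogs type}

\begin{lem}\label{lem:hartogs}
Let $A$ be a reduced hypersurface in $(\Delta^*)^r\times\Delta^{n-r}$. Assume that, for each $j\le r$ and almost all values of the other variables, the number of points of $A$ with $e^{-\ell}<|t_j|<1/2$ is bounded by a polynomial in $\ell$, which may depend on these values. After shrinking, there is a plurisubharmonic function $\ph$ on the universal covering $\HH^r\times\Delta^{n-r}$ with a polynomial upper bound and with $\ddb\ph\ge[A]$.
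\end{lem}

\begin{proof}
The image $\bar A$ of $A$ under complex conjugation has the opposite Chern class and satisfies the same assumption. So $A+\bar A$ is the divisor of a holomorphic function $g$.

Let $N_1(\ell,y)$ be the mean of $\log|g|$ over $|t_1|=e^{-\ell}$, where the other variables $y$ range over a relatively compact ball. This is a plurisubharmonic function of $(\tau_1,y)$, where $\ell=\re\tau_1$. Almost all slices are transversal to $A$ and $\bar A$. By Jensen's formula, there is therefore a $C$ such that $N_1(\ell,y)\le C\ell^C$ for all $\ell\ge1$ and all $y$ in a set of positive measure. We now use P.~Lelong's device of inverse functions. For large $T$, the function
\[\ell_T(y)=\sup\{\ell\ge1:N_1(\ell,y)<T\}\]
is plurisuperharmonic or identically infinite, by Kiselman's minimum principle \cite{Kis78}. It is positive, and at least $(T/C)^{1/C}$ on that set of positive measure. The mean value inequality gives $\ell_T\ge T^{1/C}/C'$ on every smaller ball. By convexity in $\ell$, we get a polynomial upper bound for $N_1$ which is locally uniform in $y$.

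Let $N$ be the mean of $\log|g|$ over all $r$ angles. It is convex in $(\re\tau_1,\dots,\re\tau_r)$. By the preceding paragraph and its analogues for $t_2,\dots,t_r$, it has polynomial upper bounds on the rays from $(1,\dots,1)$ parallel to the axes. By convexity, it has a polynomial upper bound on the orthant they span. By Lemma~\ref{lem:J}, the mass of $\ddb N$ grows polynomially, after shrinking. Hence so does the mass of $\ddb u$, where $u=\log|g|$.

Let $u'\ge u$ be the convolution of $u$ with a fixed radial mollifier on the universal covering. The smooth form $\ddb u'$ has a polynomial bound. The Poincar\'e lemma and H\"ormander's estimate with the weight $C\log(1+|\tau|^2)$ give a function $v$ with $\ddb v=\ddb u'$, which has a polynomial bound after shrinking. Take $\ph=v+u-u'$.
\end{proof}

\subsection{Moderate divisors}

\begin{thm}\label{thm:higher}
Let $f:X\to\Delta^m$ be a monomial family. Assume that $f$ factors through a proper modification $X\to Y$ which is an isomorphism over $\{s\ne0\}$, where all fibers of $Y\to\Delta^m$ have dimension $d$. Let $L$ be a line bundle on $X^*$ which is ample on all fibers. After shrinking, there is a divisor $H$ on $X^*$, whose class on the fibers is a positive multiple of $c_1(L)$, such that $\cO(H)$ has a metric which is moderate on $M$.
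\end{thm}

\begin{proof}
Every point of the central fiber of $Y$ has a neighborhood $U$ with a finite surjective map $\pi:U\to\Delta^m\times\Delta^d$ over $\Delta^m$, after shrinking. Fix one such map $\pi_0$. Pull back by $\pi_0$ a $(d,d)$-form on $\Delta^d$ with compact support and integral $1$, and extend it by zero. This gives a smooth closed $(d,d)$-form on $X$ with integral class and positive fiber integral. A rational multiple $\Xi$ of it satisfies the hypothesis of Lemma~\ref{lem:center}.

Let $L''$ be a power of the resulting centered bundle which is isomorphic to its deck translates. By Matsusaka's theorem \cite{Mat72}, we may assume that it is very ample and has no higher cohomology on every fiber. Let $N+1=\dim H^0(M_\tau,L'')$.

\emph{Construction of $H$.} Choose $w_1,\dots,w_N\in\Delta^d$, and put $S_k=\pi_0^{-1}(\Delta^m\times\{w_k\})$. For a local frame $\sigma_0,\dots,\sigma_N$ of the direct image of $L''$, consider
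\[x_0\ \longmapsto\ \prod\det\big(\sigma_i(x_k)\big)_{0\le i,k\le N}.\]
The product runs over all choices of points $x_k\in S_k$, $k\ge1$, in the fiber through $x_0$, counted with multiplicity. If the $w_k$ are chosen successively in general position, then on one fixed fiber each such choice imposes independent conditions. So the product does not vanish identically. Its zero divisor $H'$ is independent of frames and trivializations, and it is invariant under the deck group. Thus $H'$ is a divisor on $X^*$. Let $H$ be the part of $H'$ which dominates the base. It has finitely many components, and its class on the fibers is a positive multiple of $c_1(L)$.

\emph{Growth on discs.} Let $\pi:U\to\Delta^m\times\Delta^d$ be any of the finite maps above. We claim that $A=\pi(H'\cap U)$ satisfies the hypothesis of Lemma~\ref{lem:hartogs}. Let $\Gamma\subset\Delta^m$ be a disc parallel to the $t_j$-axis, $j\le r$, which is not contained in $\{s=0\}$. Let $w\in\Delta^d$ be such that the punctured disc in $\Gamma\times\{w\}$ does not lie in $A$.

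Near $t_j=0$, apply semistable reduction to the family over $\Gamma$. We choose the base change so that all branches of $\pi^{-1}(\Gamma\times\{w\})$ and of the $S_k$ over $\Gamma$ become sections. The new family maps to $Y$, so $\Xi$ is smooth on it. By Lemma~\ref{lem:centermod}, the pull-back of $L''$ is moderate. By Theorem~\ref{thm:fred}\,(a), it has sections $\sigma_0,\dots,\sigma_N$ of finite order which form a basis on the general fiber.

Each point of $A$ on $\Gamma\times\{w\}$ near $t_j=0$ is a zero of one of finitely many determinants $\det(\sigma_i(x_k(\tau)))$, where the $x_k$ run through the above branches. None of them vanishes identically. They are sections of finite order of line bundles on $\HH$ whose curvature has a polynomial bound. Hence $\log|\det|+C|1+\tau|^{C}$ is subharmonic for large $C$. By Lemma~\ref{lem:J}, the number of zeros grows polynomially. This proves the claim.

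\emph{Growth on $X$.} Consider a small coordinate polydisc in $X$, centered over $0$, which maps into such a $U$. Each $t_j$ with $j\le r$ is a monomial times a unit on it. So the induced map of the universal coverings has linear growth in logarithmic coordinates. We pull back the function $\ph$ of Lemma~\ref{lem:hartogs} and apply Lemma~\ref{lem:J}. Finitely many such polydiscs cover $X$ after shrinking. It follows that the $\omega$-volume of $H\cap\{|s|>e^{-\ell}\}$ is bounded by a polynomial in $\ell$.

Cover $X^*$ with bounded overlap by balls of a fixed radius in logarithmic coordinates. On the double of each ball, $H$ has an equation $g_i$ such that the $L^1$-norm of $\log|g_i|$ is bounded by a constant times the volume of $H$ in a larger ball. The pluriharmonic functions $\log|g_j/g_i|$ and their derivatives then have polynomial bounds. If $\chi_j$ is a partition of unity with bounded derivatives, the local weights $\sum_j\chi_j\log|g_j/g_i|^2$ define the required metric on $\cO(H)$.
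\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Replacing $X$ by $X\times\PP^1$ and using Stein factorization, we may assume that $d=\dim X-\dim Z\ge1$, that $Z$ is normal, and that the fibers are connected. Put $m=\dim Z$. We treat two cases together. In the \emph{local case}, $Z$ is a small Stein neighborhood of a point, and $A$ is the trivial bundle with the weight $|z|^2$ of a local embedding. In the \emph{global case}, $Z$ is projective, and the ample bundle $A$ carries a metric induced by a projective embedding.

By Hironaka's flattening theorem \cite{Hir75} and resolution of singularities, there are a finite composition of blow-ups $\pi:Z'\to Z$ and a section $s\not\equiv0$ of a power of $A$ with the following properties.
\begin{itemize}
\item The space $Z'$ is smooth, all centers lie over $\{s=0\}$, and $\pi^{-1}\{s=0\}$ has simple normal crossings.
\item Over $Z^*=\{s\ne0\}$, the map $f$ is a submersion and has a line bundle $L$ which is ample on all fibers.
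\item The main component $Y$ of $X\times_ZZ'$ is flat over $Z'$.
\end{itemize}
Let $X'\to Y$ be a resolution which is an isomorphism over $Z^*$ and makes $f':X'\to Z'$ locally a monomial family. Put $\sF^q=R^qf'_*(K_{X'}\otimes E)$. For the modification $\mu:X'\to X$ of manifolds, we have $R\mu_*K_{X'}=K_X$ \cite{GR70,Tak85}. So there is a spectral sequence
\begin{equation}\label{eq:ss}R^p\pi_*\sF^q\ \Longrightarrow\ R^{p+q}f_*(K_X\otimes E).\end{equation}

On $Z^*$, we have $\sF^q=K_{Z^*}\otimes V$, where $V$ carries the Nakano semi-positive Hodge metric $h$ of $L$. By Theorems~\ref{thm:higher} and~\ref{thm:local}, $\sF^q$ is torsion-free. Moreover, it is the sheaf of those holomorphic $V$-valued $m$-forms $u$ on $Z^*$ for which, locally on $Z'$, the form $|u|_h^2|s|^{-\eps}$ is integrable for some $\eps>0$.

Since $\pi$ is a composition of blow-ups, there is a function $\ph$ on $Z^*$ with $C\log|s|-C\le\ph\le0$ such that the curvature form of $A$ plus $\ddb\ph$ extends to a K\"ahler form $\kappa$ on $Z'$. Let $\sL^p$ be the sheaf on $Z'$ of $V\otimes A$-valued $(m,p)$-forms $v$ on $Z^*$ such that $v$ and $\dbar v$ are, locally on $Z'$, square integrable for $\kappa$ and $h|s|^{-\eps}$ with some $\eps>0$. These sheaves are fine.

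We use the following form of the $L^2$ existence theorem \cite[Thm.~VIII.6.1]{Dem12}. On a Stein manifold with any K\"ahler form $\kappa$, every $\dbar$-closed $L^2$-form of type $(m,p)$, $p>0$, has an $L^2$-primitive, provided that the Nakano curvature of the coefficient bundle is at least a positive multiple of $\kappa$. Applied to the intersections of $Z^*$ with coordinate balls in $Z'$, with an additional bounded strictly plurisubharmonic weight, it shows that $\sL^\bullet$ is a resolution of $\sF^q\otimes\pi^*A$.

Let $v$ be a closed global section of $\sL^p$, $p>0$. In the local case, we shrink $Z$. For small $\eta>0$, the form $v$ is square integrable with the additional factor $e^{-\eta(\ph+\log|s|)}$, and this factor gives $A$ a curvature at least $\eta\kappa$ on $Z^*$. As $Z^*$ is Stein, $v$ has a primitive which is square integrable with the same factor. This primitive is a section of $\sL^{p-1}$.

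In the local case, we conclude that $R^p\pi_*\sF^q=0$ for $p>0$. The argument applies equally to the restriction of the global model to small Stein open sets. By \eqref{eq:ss}, $R^qf_*(K_X\otimes E)=\pi_*\sF^q$. This sheaf is torsion-free. For $q>d$ it vanishes generically, hence everywhere. In the global case, we get for $p>0$
\[H^p\big(Z,R^qf_*(K_X\otimes E)\otimes A\big)=H^p(Z',\sF^q\otimes\pi^*A)=0.\]
This completes the proof.\qed

\subsection{Coherent sheaves on singular spaces}

Let $\sS$ be a coherent sheaf on a reduced irreducible complex space $X$. Let $\pi:\tilde X\to X$ be a resolution on which $\pi^T\sS=\pi^*\sS/\text{torsion}$ is locally free. Following H.~Grauert and O.~Riemenschneider \cite{GR70}, put $\sS\cdot\sK_X=\pi_*(\pi^T\sS\otimes K_{\tilde X})$. For locally free $\sS$, this is the tensor product of $\sS$ with their canonical sheaf $\sK_X$.

\begin{cor}\label{cor:sheaf}
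Let $\sS$ be Nakano semi-positive in the sense of \cite[Sect.~3]{Ser14}, and let $f:X\to Z$ be proper and surjective. If $f\circ\pi$ is generically projective, then the sheaves $R^qf_*(\sS\cdot\sK_X)$ are torsion-free, and they vanish for $q>\dim X-\dim Z$.
\end{cor}

\begin{proof}
The bundle $\pi^T\sS$ is Nakano semi-positive \cite[Sect.~3]{Ser14}. Apply Theorem~\ref{thm:A} to $\pi$ and to $f\circ\pi$, and use the Leray spectral sequence.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{A Hopf surface in a degeneration of projective surfaces}

The following construction is a standard one. Blow up a point of $\PP^1\times\{0\}$ in $\PP^1\times\Delta$, and let $\Gamma$ be the exceptional curve. Let $X$ be the complement of the zero section in the total space of $\cO(\Gamma)$, divided by the action of $2^\ZZ$. Over $\Delta^*$, the map $X\to\Delta$ is the trivial family with fiber $\PP^1\times\CC^*/2^\ZZ$. The part of $X$ over $\Gamma$ is the Hopf surface $(\CC^2\setminus0)/2^\ZZ$, which is not dominated by any compact K\"ahler manifold. Hence no neighborhood of the central fiber is bimeromorphic to a K\"ahler space. Nevertheless, Theorems~\ref{thm:A} and~\ref{thm:B} apply.

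The same construction on the blow-up of $\CC^m$ at the origin, $m\ge2$, gives a generically projective elliptic fibration over $\CC^m$. Its central fiber is a Hopf manifold of dimension $m$.

\subsection{Projective general fibers do not suffice}

Flat torus bundles are a classical source of non-K\"ahler examples, cf.\ \cite{Uen75}. We use one over a ball quotient.

\begin{thm}
There is a proper surjective holomorphic map $f:X\to Z$ from a manifold of dimension $9$ onto a normal Stein space of dimension $3$ such that all fibers but one are isomorphic to $(\CC/\ZZ[\ii])^6$, and $R^7f_*K_X\ne0$.
\end{thm}

\begin{proof}
Let $\mathfrak o=\ZZ[\sqrt2,\ii]$ and $h=|z_1|^2+|z_2|^2-\sqrt2\,|z_3|^2$. Let $\Gamma\subset SU(h,\mathfrak o)$ be torsion-free and of finite index. The Galois conjugate of $h$ is definite, so $\Gamma$ is a cocompact lattice in $SU(2,1)$. Let $W$ be the quotient of the ball in $\PP^2$ by $\Gamma$. Let $V$ and $V'$ be the flat bundles on $W$ given by the standard representation and by its conjugate under $\sqrt2\mapsto-\sqrt2$. The tautological line bundle $A\subset V$ satisfies $A^3=K_W$, so it is ample.

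The group $\Gamma$ acts on the torus $(\mathfrak o^3\otimes\RR)/\mathfrak o^3\cong(\CC/\ZZ[\ii])^6$. Let $g:Y\to W$ be the associated flat bundle. The two Hermitian forms give $R^1g_*\cO_Y\cong V\oplus V'$. Therefore $H^0(W,R^1g_*\cO_Y\otimes A^{-1})\ne0$. Since $g$ has a section, the Leray spectral sequence shows that $H^1(Y,g^*A^{-1})\ne0$. By Serre duality, $H^7(Y,K_Y\otimes g^*A)\ne0$.

Let $X$ be the total space of $g^*A^{-1}$. Let $Z$ be obtained from the total space of $A^{-1}$ by contracting the zero section, and let $f$ be the natural map. The bundle $K_X$ is the pull-back of $K_Y\otimes g^*A$. So $H^7(Y,K_Y\otimes g^*A)$ is a direct summand of $H^7(X,K_X)=H^0(Z,R^7f_*K_X)$.
\end{proof}

\begin{thebibliography}{KKMS73}

\bibitem[BA82]{BA82} Bo Berndtsson and Mats Andersson, \emph{Henkin--Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), no.~3, 91--110.

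\bibitem[Bur94]{Bur94} Jos\'e Ignacio Burgos, \emph{A $C^\infty$ logarithmic Dolbeault complex}, Compositio Math. \textbf{92} (1994), 61--86.

\bibitem[Dem12]{Dem12} Jean-Pierre Demailly, \emph{Complex Analytic and Differential Geometry}, online book, 2012.

\bibitem[DS63]{DS63} Nelson Dunford and Jacob T. Schwartz, \emph{Linear Operators, Part II}, Interscience, New York, 1963.

\bibitem[Eno93]{Eno93} Ichiro Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, Einstein metrics and Yang--Mills connections, Dekker, New York, 1993, pp.~59--68.

\bibitem[Fuj22]{Fuj22} Osamu Fujino, \emph{Vanishing theorems for projective morphisms between complex analytic spaces}, arXiv:2205.14801.

\bibitem[GR70]{GR70} Hans Grauert and Oswald Riemenschneider, \emph{Verschwindungss\"atze f\"ur analytische Kohomologiegruppen auf komplexen R\"aumen}, Invent. Math. \textbf{11} (1970), 263--292.

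\bibitem[Hir75]{Hir75} Heisuke Hironaka, \emph{Flattening theorem in complex-analytic geometry}, Amer. J. Math. \textbf{97} (1975), 503--547.

\bibitem[H\"or67]{Hor67} Lars H\"ormander, \emph{Generators for some rings of analytic functions}, Bull. Amer. Math. Soc. \textbf{73} (1967), 943--949.

\bibitem[Kis78]{Kis78} Christer O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem[KKMS73]{KKMS73} George Kempf, Finn Knudsen, David Mumford and Bernard Saint-Donat, \emph{Toroidal Embeddings I}, Lecture Notes in Math., vol.~339, Springer, 1973.

\bibitem[Kol86]{Kol86} J\'anos Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem[Kol22]{Kol22} J\'anos Koll\'ar, \emph{Moishezon morphisms}, Pure Appl. Math. Q. \textbf{18} (2022); arXiv:2102.02614.

\bibitem[Ko{\l}98]{Kolo98} S{\l}awomir Ko{\l}odziej, \emph{The complex Monge--Amp\`ere equation}, Acta Math. \textbf{180} (1998), 69--117.

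\bibitem[Li26]{Li26} Mu-Lin Li, \emph{Smooth limits of compact K\"ahler manifolds with vanishing first Chern class, I}, arXiv:2611.11925.

\bibitem[Mat16]{Mat16} Shin-ichi Matsumura, \emph{Injectivity theorems with multiplier ideal sheaves for higher direct images under K\"ahler morphisms}, arXiv:1607.05554.

\bibitem[Mat72]{Mat72} Teruhisa Matsusaka, \emph{Polarized varieties with a given Hilbert polynomial}, Amer. J. Math. \textbf{94} (1972), 1027--1077.

\bibitem[MT08]{MT08} Christophe Mourougane and Shigeharu Takayama, \emph{Hodge metrics and the curvature of higher direct images}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 905--924.

\bibitem[Pop13]{Pop13} Dan Popovici, \emph{Deformation limits of projective manifolds: Hodge numbers and strongly Gauduchon metrics}, Invent. Math. \textbf{194} (2013), 515--534.

\bibitem[Pop19]{Pop19} Dan Popovici, \emph{Adiabatic limit and deformations of complex structures}, arXiv:1901.04087.

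\bibitem[RT19]{RT19} Sheng Rao and I-Hsun Tsai, \emph{Deformation limit and bimeromorphic embedding of Moishezon manifolds}, arXiv:1901.10627.

\bibitem[Ser14]{Ser14} Martin L. Sera, \emph{A generalization of Takegoshi's relative vanishing theorem}, arXiv:1411.2830.

\bibitem[Ste76]{Ste76} Joseph Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. \textbf{31} (1976), 229--257.

\bibitem[Tak85]{Tak85} Kensho Takegoshi, \emph{Relative vanishing theorems in analytic spaces}, Duke Math. J. \textbf{52} (1985), 273--279.

\bibitem[Tak95]{Tak95} Kensho Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\bibitem[Uen75]{Uen75} Kenji Ueno, \emph{Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math., vol.~439, Springer, 1975.

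\bibitem[Yau78]{Yau78} Shing-Tung Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
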